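\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathbb F}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\let\eps=\varepsilon
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}
\title[Optimal decay for exceptional groups]
{Optimal decay of matrix coefficients and isolatedness of minimal
representations of exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For every simply connected group of absolute type $F_4$, $E_6$, $E_7$ or
$E_8$ and of rank at least two over a local field of characteristic zero,
we find the best exponential rate of decay shared by all nontrivial
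irreducible unitary representations. This determines the minimal decay
$p(G)$ of each of these groups. In rank at least three we prove a stronger
bound for non-minimal representations, optimal for split groups, and
deduce that every minimal representation is isolated in the unitary dual.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a local field of characteristic zero, with its normalized
absolute value. Let $G$ be the group of $\F$-points of a simply connected,
absolutely almost simple group of $\F$-rank $\ell\geq2$. Choose a maximal
split torus $A$ and a special maximal compact subgroup $K$ in good position.
Put $\fa=X_*(A)\otimes\mathbb R$, and define $H:A\to\fa$ by
$|\chi(a)|=e^{\chi(H(a))}$ for all rational characters $\chi$.

The simple relative roots $\Delta=\{\alpha_1,\dots,\alpha_\ell\}$ are
numbered as in Bourbaki, and $\omega_i$, $\omega_i^\vee$ are the fundamental
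weights and coweights. Set $m_\gamma=\dim_\F\g_\gamma$ and
$\rho=\frac12\sum_{\gamma>0}m_\gamma\gamma$. We write $\theta\in\fa^*$ as
$(\theta_1,\dots,\theta_\ell)$, where $\theta_i=\theta(\omega_i^\vee)$ is
the coefficient of $\alpha_i$, and we order $\fa^*$ coordinatewise. Let
$A^+$ be the set of $a\in A$ with $H(a)$ dominant. Matrix coefficients are
denoted by $f_{v,w}(g)=(\pi(g)v,w)$.

\begin{definition}
An irreducible unitary representation $\pi$ of $G$ decays at rate
$\theta\in\fa^*$ if for all $K$-finite $v,w$ there are $C,d$ such that
\begin{equation}\label{rate}
|f_{v,w}(a)|\leq C(1+|H(a)|)^d\,e^{-\theta(H(a))}\qquad(a\in A^+).
\end{equation}
It is strongly $L^{p+\eps}$ if its $K$-finite coefficients lie in $L^q(G)$
for all $q>p$.
\end{definition}

The \emph{minimal decay} $p(G)$ is the least $p$ such that all nontrivial
irreducible unitary representations are strongly $L^{p+\eps}$. Its study
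goes back to Cowling \cite{Co1} and Howe \cite{Ho}. Li \cite{Li} computed it
for real classical groups. For exceptional groups, Li and Zhu \cite{LZ} gave
estimates in the archimedean case, and Oh \cite{Oh} proved pointwise bounds
over general local fields. Loke and Savin \cite{LS} found $p(G)$ for split
$E_6$, $E_7$, $E_8$ and showed that their minimal representations are
isolated. Salmasian \cite{S1} found $p(G)$ for the $p$-adic groups
${}^2E_{6,4}^2$ and $E_{7,4}^9$, and proved isolatedness for the second.

By the classification \cite{Ti}, the table below lists all groups $G$ of
absolute type $F_4$, $E_6$, $E_7$ or $E_8$ with $\ell\geq2$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcccc}
$G$&$\F$&relative type&$\Theta$&$p(G)$&$\Theta'$\\ \hline
split $E_6$&any&$E_6$&$\omega_4$&$8$&$\omega_3+\omega_5$\\
split $E_7$&any&$E_7$&$\omega_4$&$9$&$\omega_4+\omega_6$\\
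split $E_8$&any&$E_8$&$\omega_4$&$29/3$&$\omega_4+\omega_6$\\
$F_4$&$\mathbb C$&$F_4$&$(\frac52,\frac92,6,3)$&$22/3$&$(3,6,8,4)$\\
split $F_4$&$\neq\mathbb C$&$F_4$&$(3,6,8,4)$&$11/2$&$(3,6,8,4)$\\
${}^2E_{6,4}^2$&$\neq\mathbb C$&$F_4$&$(3,6,8,4)$&$8$&$(4,8,12,6)$\\
$E_{7,4}^9$&$\neq\mathbb C$&$F_4$&$(4,9,12,6)$&$26/3$&$(6,12,18,10)$\\
$E_{8(-24)}$&$\mathbb R$&$F_4$&$(6,15,20,10)$&$29/3$&$(10,20,30,18)$\\
$E_{7(-25)}$&$\mathbb R$&$C_3$&$(4,8,5)$&$17/2$&$(6,10,5)$\\
$E_{6(-14)}$&$\mathbb R$&$BC_2$&$(3,6)$&$22/3$&\\
$E_{6(-26)}$&$\mathbb R$&$A_2$&$(4,4)$&$4$&\\
${}^1E_{6,2}^{16}$&$p$-adic&$G_2$&$(6,4)$&$7$&
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Let $G$ be in the table. Every nontrivial irreducible unitary representation
of $G$ decays at rate $\Theta$. Conversely, if all of them decay at a rate
$\theta$, then $\theta\leq\Theta$. The minimal decay $p(G)$ has the value
shown.
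\end{theorem}

\begin{theorem}\label{gap}
Let $G$ be in the table, with $\ell\geq3$. An irreducible unitary
representation which is neither trivial nor minimal decays at rate
$\Theta'$. In particular it is strongly $L^{p+\eps}$ with
$p=\frac{11}2,\frac{11}2,\frac{17}3,\frac{29}5$ in absolute type
$F_4,E_6,E_7,E_8$ respectively. If $G$ is split, $\Theta'$ is the largest
rate with this property. Every minimal representation of $G$ is isolated in
the unitary dual.
\end{theorem}

\noindent{\bf Remarks.}\\
1. Theorem \ref{main} strengthens the $L^p$ results of \cite{LS,S1} to the
optimal exponential rate and extends them to all forms over all fields of
characteristic zero. Theorem \ref{gap} gives isolatedness for
${}^2E_{6,4}^2$, which \cite{S1} leaves open. For non-minimal
representations of ${}^2E_{6,4}^2$ and $E_{7,4}^9$ it lowers the exponents
$8$ and $\frac{192}{25}$ of \cite{S1} to $\frac{11}2$ and $\frac{17}3$. No
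novelty is claimed for those archimedean values of $p(G)$ that already
follow from \cite{LZ,Oh}.

\noindent 2. The isotropic groups of exceptional absolute type that are not
treated are $G_2$ and $F_{4(-20)}$. Their unitary duals are known
\cite{Du,Vo,Mu,BB}. We do not prove that $\Theta'$ is optimal for non-split
groups.

\noindent 3. The use of Heisenberg groups and of the oscillator
representation comes from \cite{Ho,LZ,S1}, and estimating a coefficient by
the spectral mass of a thin set is also Howe's idea. Here these tools are
applied to one asymptotic exponent at a time, on a wall of the Weyl chamber
that depends on the exponent (Proposition \ref{wall}). A maximum principle
on the Dynkin diagram then controls the remaining directions.

\section{Two-step subgroups and rank}\label{secrank}

Let $\alpha$ be a root such that $2\alpha$ is not a root and
$|\pr\gamma\alpha|\leq2$ for all roots $\gamma$. Let $\g=\bigoplus\g(j)$ be
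the grading by $\alpha^\vee$, and let $L$ be the centralizer of
$\alpha^\vee$. Put $U=\exp(\g(1)\oplus\g(2))$ and $Z=\exp\g(2)$. An additive
character of $\F$ and the Killing form identify $\hat Z$ with
$\g(2)^*=\g(-2)$.

For $\xi\in\g(2)^*$ let $B_\xi(X,Y)=\xi([X,Y])$, a form on $\g(1)$. If
$B_\xi$ is nondegenerate, every unitary representation of $U$ in which $Z$
acts by $\xi$ is a multiple of one irreducible representation $\tau_\xi$.
For $\Phi\in C_c(U)$ put $\overline\Phi(X)=\int_Z|\Phi(\exp(X)z)|\,dz$. The
formula for the Hilbert--Schmidt norm in a Heisenberg representation gives
\begin{equation}\label{HS}
\|\tau_\xi(\Phi)\|\leq c\,|\det B_\xi|^{-1/4}\,
\|\overline\Phi\|_{L^2(\g(1))}.
\end{equation}

Now suppose that $G$ is in the table, $\ell\geq3$, and $\alpha$ is long.
Then $\g(2)=\g_\alpha$ is a line and $U$ is a Heisenberg group. The group
$M=[L,L]$ acts symplectically on $\g(1)$. It is split of type $A_5,D_6,E_7$
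when $G$ is split of type $E_6,E_7,E_8$. It has relative type $C_3$ when $G$
has relative type $F_4$, and it is ${\rm Spin}(10,2)$ for $E_{7(-25)}$.

Let $\tilde M=M$ if the metaplectic cover splits over $M$, and let
$\tilde M$ be the induced double cover otherwise. The oscillator
representation extends $\tau_\xi$ to $\tilde M\ltimes U$. A nontrivial
irreducible unitary representation $\pi$ of $G$ has no $Z$-fixed vector
\cite{HM}. Hence
\begin{equation}\label{mackey}
\pi_{|\tilde M\ltimes U}=\int^\oplus_{\xi\neq0}\tau_\xi\otimes\nu_\xi\,d\xi
\end{equation}
for some unitary representations $\nu_\xi$ of $\tilde M$.

\begin{definition}
The representation $\pi$ is minimal if $\tilde M$ acts trivially in almost
every $\nu_\xi$.
\end{definition}

These are the representations of rank one of \cite{S2}. For the comparison
with other definitions, see \cite{GS} and \cite[Section 4]{S1}.

\begin{proposition}[{\cite{S2}, \cite[Sections 2 and 5]{S1}}]\label{pure}
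If $\pi$ is not minimal, then almost every $\nu_\xi$ has no nonzero
$\tilde M$-fixed vector. The group $G$ has at most two minimal
representations.
\end{proposition}

Suppose $G$ is split of type $F_4$ and $\F\neq\mathbb C$. Under a long root
subgroup $SL_2$ of $M=Sp_6$, the space $\g(1)$ is the sum of five standard
and four trivial representations. Since five is odd, the cover does not
split and every $\nu_\xi$ is genuine. So this group has no minimal
representation. All the other groups in the table with $\ell\geq3$ have one
\cite{To,GS,GW,Sa}.

\section{Matrix coefficients and exponents}

In order to include $\tilde M$, the general statements of Sections 3--5
allow $G$ to be the metaplectic cover of $Sp_6(\F)$. Unipotent subgroups
then lift canonically. Each split torus is to be replaced by a subgroup of
finite index whose preimage is central in the corresponding Levi subgroup
(see \cite{BJ}).

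Let $\pi$ be a nontrivial irreducible unitary representation, and let $V$ be
its space of $K$-finite vectors. For $I\subset\Delta$ let $M_I$ be the
standard Levi subgroup, $A_I$ its split center, and $\fa_I$ the common
kernel of the roots in $I$.

Suppose $\F$ is $p$-adic. Let $V_I$ be the unnormalized Jacquet module for
the parabolic subgroup opposite to the standard one with Levi factor $M_I$.
An \emph{exponent} of $\pi$ is a pair $(I,\mu)$, with $\mu\in\fa_I^*$, such
that $A_I$ acts on some irreducible cuspidal subquotient of $V_I$ by a
character of modulus $e^{-\mu(H(a))}$. For any $J\subset\Delta$, the
function $f_{v,w}$ agrees deep in the positive cone of $A_J$ with a
coefficient of $V_J$, through Casselman's nondegenerate pairing. We call
this finite sum of exponential polynomials its expansion on $A_J$.

Suppose $\F$ is archimedean. On the open positive chamber, $f_{v,w}$ has an
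expansion $\sum_zp_z(H)e^{-z(H)}$ with polynomials $p_z$ of bounded degree.
Among the $z$ that occur for some $v,w\in V$, those which are minimal with
respect to adding positive roots are called leading. An \emph{exponent} is a
pair $(\emptyset,{\rm Re}\,z)$ with $z$ leading.

In both cases put $\mu_i=\mu(\omega_i^\vee)$ if $\alpha_i\notin I$, and
$\mu_i=+\infty$ if $\alpha_i\in I$. We use the following standard facts
\cite[Section 4]{Ca}, \cite{CM}.

\begin{itemize}
\item[(E1)] The representation $\pi$ decays at rate $\theta$ if and only if
$\mu\geq\theta$ for all exponents. In that case (\ref{rate}) holds for all
smooth vectors \cite[15.2]{Wa}. The $K$-finite coefficients lie in $L^p$ if
and only if $p\mu_i>2\rho_i$ for all exponents and all $i$.
\item[(E2)] Suppose an exponential of modulus $e^{-\mu(H)}$ occurs in the
expansion of $f_{v,w}$ on $A_J$, where $J=\emptyset$ if $\F$ is archimedean.
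If $f_{v,w}(a)=O(e^{-c|H(a)|})$ for $H(a)$ in an open subcone $\Gamma$ of
the positive cone of $\fa_J$, then $\mu(H)\geq c|H|$ on $\Gamma$.
\item[(E3)] An exponent $(\emptyset,\mu)$ is positive on the open chamber,
because coefficients vanish at infinity \cite{HM}.
\end{itemize}

\begin{definition}
The active set $S$ of an exponent $(I,\mu)$ consists of the roots of $I$
that are of maximal length in their connected component of $I$, and of the
simple roots $\alpha$ orthogonal to $I$ with $\pr\mu\alpha>0$.
\end{definition}

The set $S$ is never empty. Otherwise $I=\emptyset$ and $-\mu$ is dominant,
which contradicts (E3).

From now on, a simple root $\alpha$ whose double is a root is replaced by
$2\alpha$ in all constructions. This happens only for $E_{6(-14)}$. Thus
$U_\alpha=\exp\g_\alpha$ is abelian. Let $P_\alpha$ be its spectral measure
on $\g_\alpha^*$.

\begin{lemma}\label{local}
Let $\alpha\in S$ and $k>0$. Put $J=I\cup\{\alpha\}$ if $\F$ is $p$-adic,
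and $J=\emptyset$ otherwise. There are $v,w\in V$ such that an exponential
of modulus $e^{-\mu(H)}$ occurs in the expansion of $f_{v,w}$ on $A_J$, and
$$\|P_\alpha(\{\|\xi\|\leq\eta\})v\|=O(\eta^k)\qquad(\eta\to0).$$
If $\F$ is $p$-adic, $v$ can be chosen to transform by a nontrivial
character of a compact open subgroup of $U_\alpha$.
\end{lemma}

\begin{proof}
Let $\F$ be $p$-adic, and let $W\subset V_J$ be the generalized
$A_J$-eigenspace from which the exponent arises. Suppose $U_\alpha$ acts
trivially on $W$. Then so does the normal subgroup of $M_J$ that it
generates. If $\alpha\in I$, this contradicts cuspidality. If
$\alpha\notin I$, it shows that $\alpha^\vee(\F^\times)$ acts trivially, so
that $\pr\mu\alpha=0$, again a contradiction.

Hence some nontrivial character of a compact open subgroup of $U_\alpha$
occurs in $W$. Lift an eigenvector to an eigenvector $v\in V$, and choose
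$w$ by nondegeneracy of Casselman's pairing. The spectral support of $v$
avoids a neighborhood of $0$.

Let $\F$ be archimedean, with $\mu={\rm Re}\,z$. Fix $w$ such that $z$
occurs in some $f_{v,w}$. Among the monomials which occur in $p_z$ as $v$
varies, choose one of maximal degree, and let $\Lambda(v)$ be its
coefficient. Then $\Lambda\in V^*$ is a nonzero $\fa$-weight vector. Its
weight is $z$, or $2z$ if $\F=\mathbb C$.

For $\gamma>0$ and $Y\in\g_{-\gamma}$ we have
$f_{Yv,w}(a)=-\gamma(a)^{-1}f_{v,Yw}(a)$. Since $z$ is leading,
$\Lambda\circ Y=0$. Complete a nonzero $X\in\g_\alpha$ to an
$\mathfrak{sl}_2$-triple with neutral element $\alpha^\vee$. For this
triple, $\Lambda$ is a lowest weight vector whose weight has positive real
part. It therefore generates an infinite-dimensional module, so
$\Lambda\circ X^n\neq0$ for every $n$. Take $v=X^nv_0$ with $n\geq2k$ and
$\Lambda(v)\neq0$. The spectral estimate holds because $X$ acts by
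multiplication by a real-linear function of $\xi$.
\end{proof}

For dominant $\lambda\in\fa^*$ let $\Xi_\lambda$ be the spherical function
with parameter $\lambda$. It is positive, and
$\int_K\Xi_\lambda(gkh)\,dk=\Xi_\lambda(g)\Xi_\lambda(h)$. On $A^+$ it
satisfies the standard estimates
\begin{equation}\label{sph}
c\,e^{(\lambda-\rho)(H(a))}\leq\Xi_\lambda(a)\leq
C(1+|H(a)|)^de^{(\lambda-\rho)(H(a))}.
\end{equation}
Call $\theta$ a \emph{spherical rate} if $\lambda=\rho-\theta$ is dominant
and fixed by $-w_0$, where $w_0$ is the longest Weyl group element. In that
case $\Xi_\lambda(g^{-1})=\Xi_\lambda(g)$.

The next lemma is an operator-valued form of the argument of Cowling,
Haagerup and Howe \cite{CHH}. For the scalar case with general $\lambda$,
see \cite{Co2}.

\begin{lemma}\label{chh}
Let $\theta$ be a spherical rate and $h_1,h_2\in C_c(G)$. There is a
constant $C$ with the following property. Let $\sigma$ be a direct integral
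of irreducible unitary representations that decay at rate $\theta$, and let
$\Psi(x,y)$ be a strongly continuous family of contractions of a Hilbert
space. Then, for all $g\in G$,
$$\Big\|\iint h_1(x)h_2(y)\,\Psi(x,y)\otimes\sigma(xgy)\,dx\,dy\Big\|
\leq C\,\Xi_{\rho-\theta}(g).$$
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is irreducible. Let $T$ be the operator to be
estimated. Choose a bi-$K$-invariant $h\in C_c(G)$ with $h\geq|h_1|,|h_2|$.
Put $b=h*\delta_g*h$, $\check b(x)=b(x^{-1})$, and
$\Xi=\Xi_{\rho-\theta+\eps\rho}$ with $\eps>0$. By (\ref{sph}) and the
Cartan decomposition, $|f_{v,v}|\leq C_v\Xi$ for each $K$-finite $v$. For a
unit vector $u$ it follows that
$$\big((T^*T)^n(u\otimes v),u\otimes v\big)\leq
C_v\int(\check b*b)^{*n}\,\Xi=C_v\Big(\int b\,\Xi\Big)^{2n}.$$
So the spectral measure of $T^*T$ at $u\otimes v$ is supported in
$[0,(\int b\,\Xi)^2]$. These vectors span a dense subspace, whence
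$\|T\|\leq\int b\,\Xi=(\int h\,\Xi)^2\,\Xi(g)$. Now let $\eps\to0$.
\end{proof}

\section{Decay along a wall}

For $\alpha$ as at the start of Section \ref{secrank} and $H\in\ker\alpha$,
define
\begin{equation}\label{phi}
\varphi_\alpha(H)=\frac14\sum_{\pr\gamma\alpha=1}m_\gamma|\gamma(H)|
+\frac12\sum_{\pr\gamma\alpha=2}m_\gamma|\gamma(H)|.
\end{equation}
The Cartan space of $M$ is $\ker\alpha$. We give $M$ the positive roots
inherited from $G$.

\begin{proposition}\label{wall}
Let $(I,\mu)$ be an exponent of a nontrivial irreducible unitary
representation $\pi$. Let $\alpha\in S$ and $\alpha_i\neq\alpha$.
\begin{enumerate}
\item[a.] If $\alpha$ is not the short simple root of a system of type
$G_2$, then $\mu_i\geq\varphi_\alpha(\omega_i^\vee)$.
\item[b.] Suppose $G$ is in the table, $\ell\geq3$, $\alpha$ is long, and
$\pi$ is not minimal. If all nontrivial irreducible unitary representations
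of $\tilde M$ decay at a spherical rate $\theta_M$, then
$\mu_i\geq\varphi_\alpha(\omega_i^\vee)+\theta_M(\omega_i^\vee)$.
\item[c.] If $G={}^1E_{6,2}^{16}$ and $\alpha=\alpha_1$, then $\mu_2\geq5$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\alpha_i\notin I$.

\medskip\noindent\emph{Part a.} Let $H_0$ be a generic dominant unit vector
in $\fa_{I\cup\{\alpha\}}$. The root $\alpha$ has maximal length in its
component of $I\cup\{\alpha\}$. Hence it is the only root in $\g(2)$ that
vanishes on $H_0$.

Fix a small $\eps>0$, and take $v,w$ from Lemma \ref{local} with $k$ large
in terms of $\eps$. Consider $a\in A$ such that $t=|H(a)|$ is large and
$|H(a)/t-H_0|<\eps$. Put $R=e^{\eps t}$. We write $x\lesssim y$ for
$x\leq CR^{C_0}y$, where $C$ is independent of $a$, and $C_0$ is independent
of $a$, $\eps$, $k$, $v$ and $w$. We shall prove
\begin{equation}\label{goal}
|f_{v,w}(a)|\lesssim e^{-t\varphi_\alpha(H_0)}.
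\end{equation}
By (E2), this gives $\mu(H_0)\geq\varphi_\alpha(H_0)-C_0\eps$. Part a
follows on letting $\eps\to0$ and then letting $H_0$ tend to the direction
of $\omega_i^\vee$.

For $j=1,2$ put
$s_j=\frac12\sum_{\pr\gamma\alpha=j}m_\gamma|\gamma(H_0)|$, so that
$\varphi_\alpha(H_0)=s_1/2+s_2$. The map $\gamma\mapsto j\alpha-\gamma$
permutes the roots in $\g(j)$ and changes the sign of $\gamma(H_0)$. Thus
$s_j$ is also the sum of $m_\gamma|\gamma(H_0)|$ over the roots in $\g(j)$
of either one sign on $H_0$.

\smallskip\noindent\emph{Step 1: reduction to a thin set.} Let $P$ be the
spectral measure of $Z$, and write $\xi_\gamma$ for the restriction of $\xi$
to $\g_\gamma$. Put
$$D=\{\|\xi\|\leq R\},\qquad D'=\{\xi\in D:\|\xi_\alpha\|\geq R^{-1}\},
\qquad E=D\cap aD',$$
where $(a\xi)_\gamma=\gamma(a)^{-1}\xi_\gamma$. By smoothness and Lemma
\ref{local}, the vectors $v-P(D')v$ and $w-P(D)w$ have norm $O(R^{-k})$.
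Since $\pi(a)P(D')=P(aD')\pi(a)$, we get
$$f_{v,w}(a)=(P(E)\pi(a)v,w)+O(R^{-k}).$$
The error is negligible by the choice of $k$.

On $E$ we have $\|\xi_\gamma\|\lesssim\min(1,e^{-t\gamma(H_0)})$, and on
$a^{-1}E$ we have $\|\xi_\gamma\|\lesssim\min(1,e^{t\gamma(H_0)})$. On both
sets $\|\xi_\alpha\|\gtrsim1$. In particular, both have volume
$\lesssim e^{-ts_2}$.

\smallskip\noindent\emph{Step 2: nondegeneracy.} Consider the homogeneous
polynomial
$$Q(\xi)=\det B_\xi\cdot\det\big((\ad\,\xi)^2:\g(2)\to\g(-2)\big).$$
Every nonzero $\xi\in\g_{-\alpha}$ lies in an $\mathfrak{sl}_2$-triple with
neutral element $\alpha^\vee$, so $Q(\xi)\neq0$ for such $\xi$. The
polynomial $Q$ is semi-invariant under $A$. The kernel of $\alpha$ in $A$
fixes $\g_{-\alpha}$ pointwise, and therefore fixes $Q$.

Consequently, a monomial of $Q$ which is not a function of $\xi_\alpha$
alone involves both a coordinate with $\gamma(H_0)>0$ and one with
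$\gamma(H_0)<0$. On $E\cup a^{-1}E$ such a monomial is $\lesssim e^{-ct}$,
where $c>0$ depends only on $H_0$. On the same set $|Q(\xi_\alpha)|\gtrsim1$.
For small $\eps$ we conclude that $|Q|\gtrsim1$ on $E\cup a^{-1}E$. Both
factors of $Q$ are $\lesssim1$ there, so both are $\gtrsim1$.

\smallskip\noindent\emph{Step 3: the mass of the thin set.} Let $E'$ be $E$
or $a^{-1}E$. We claim that for any fixed smooth vector $u$,
\begin{equation}\label{thin}
\|P(E')u\|^2\lesssim\vol(E')\lesssim e^{-ts_2}.
\end{equation}
The vector $u$ is a finite sum of vectors $\pi(h)u'$ with $h\in C_c(L)$.
This is clear for $p$-adic $\F$, and it is the Dixmier--Malliavin theorem
\cite{DM} otherwise. Let $\Omega$ be the support of $h$. By the
Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\|P(E')\pi(h)u'\|^2&\leq C\int_\Omega\|P(l^{-1}E')u'\|^2\,dl\\
&\leq C\|u'\|^2\sup_\xi\,\vol\{l\in\Omega:l\xi\in E'\}.
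\end{align*}
Only $\xi\in\Omega^{-1}E'$ matter. For these, the first two derivatives of
$l\mapsto l\xi$ are $\lesssim1$ near $\Omega$. At a point with
$\eta=l\xi\in E'$, the differential is the map $X\mapsto[X,\eta]$ from
$\g(0)$ to $\g(-2)$. It has the right inverse
$-(\ad\,\eta)\circ((\ad\,\eta)^2|_{\g(2)})^{-1}$, whose norm is $\lesssim1$
by Step 2.

We can therefore cover $\{l\in\Omega:l\xi\in E'\}$ by $\lesssim1$ balls, of
radius a fixed negative power of $R$, on each of which the implicit function
theorem turns $l\mapsto l\xi$ into a linear projection. The Jacobians of the
coordinate changes and their inverses are $\lesssim1$. Each ball contributes
volume $\lesssim\vol(E')$, and (\ref{thin}) follows.

\smallskip\noindent\emph{Step 4: the Heisenberg factor.} Apply the same
factorization to the action of $U$ on the space of $G$-smooth vectors. In
estimating $(P(E)\pi(a)v,w)$ we may then assume $v=\pi(f_1)v'$ and
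$w=\pi(f_2)w'$, with $f_1,f_2\in C_c(U)$ and $v',w'$ smooth. Let $f_1^a\,du$
be the image of $f_1\,du$ under conjugation by $a$, and put
$\Phi=f_2^**f_1^a$. Since $P(E)$ commutes with $U$,
\begin{equation}\label{sandwich}
(P(E)\pi(a)v,w)=\big(\pi(\Phi)P(E)\,\pi(a)P(a^{-1}E)v',\,P(E)w'\big).
\end{equation}
The function $\overline\Phi$ is dominated by the convolution of
$\overline{f_2^*}$ and $\overline{f_1^a}$ on $\g(1)$. So its $L^1$ norm is
bounded, and
$$\|\overline\Phi\|_\infty\leq C\prod_{\pr\gamma\alpha=1}
\min(1,|\gamma(a)|^{-m_\gamma})\lesssim e^{-ts_1}.$$
By (\ref{HS}) and Step 2,
\begin{equation}\label{heis}
\|\pi(\Phi)P(E)\|\leq\sup_{\xi\in E}\|\tau_\xi(\Phi)\|\lesssim e^{-ts_1/2}.
\end{equation}
Inserting (\ref{thin}) and (\ref{heis}) in (\ref{sandwich}) proves
(\ref{goal}).

\medskip\noindent\emph{Part b.} Now $s_2=0$ and $P(E)$ commutes with $M$. We
keep the notation above, and factor further $v'=\pi(h_1)v''$ and
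$w'=\pi(h_2)w''$ with $h_1,h_2\in C_c(\tilde M)$. Write $a=a'b$, where
$a'\in A\cap M$ and $b$ lies in one of finitely many cosets of
$\alpha^\vee(\F^\times)$. Then $\pi(b)\pi(h_1)=\pi(h_1^b)\pi(b)$, where
$h_1^b$ ranges over a finite subset of $C_c(\tilde M)$.

It suffices to bound the norm of
$\pi(h_2^*)\pi(\Phi)\pi(a')\pi(h_1^b)P(E)$. Lift $a'$ to $\tilde M$. On the
fiber of (\ref{mackey}) over $\xi\in E$, this operator is
$$\iint h_2^*(x)h_1^b(y)\,
\big(\tau_\xi(x)\tau_\xi(\Phi)\tau_\xi(a'y)\big)\otimes\nu_\xi(xa'y)\,dx\,dy.$$
By Proposition \ref{pure}, Lemma \ref{chh} applies to $\nu_\xi$. Together
with (\ref{heis}) and (\ref{sph}) for $\tilde M$, it shows that the norm is
$\lesssim e^{-ts_1/2-t\theta_M(H_0)}$. We conclude as in part a.

\medskip\noindent\emph{Part c.} Here $\F$ is $p$-adic. Put
$\gamma=2\alpha_1+\alpha_2$ and $\gamma'=3\alpha_1+\alpha_2$, so that
$m_\gamma=9$ and $m_{\gamma'}=1$. Let $a\in A_{\{\alpha\}}$ with
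$T=|\gamma(a)|=|\gamma'(a)|$ large. Take $v,w$ from Lemma \ref{local}. Since
$a$ commutes with $U_\alpha$, we may assume that $w$ transforms by the same
character as $v$. Fix $Z_0\in\g_\alpha$ with $\pi(\exp Z_0)w=\zeta w$ and
$\zeta\neq1$.

Let $e$ and $e'$ be the commuting projections given by averaging over the
balls of radius $cT$ in $\g_\gamma$ and $c'T$ in $\g_{\gamma'}$. Choose $c'$
small and $c$ much smaller. Both projections then fix $\pi(a)v$, so
$|f_{v,w}(a)|\leq\|v\|\,\|ee'w\|$.

Let $\beta\in\{\gamma,\gamma'\}$ and $0\neq X\in\g_\beta$. Since
$\pr\alpha\beta=1$, the map $\ad X:\g_{\alpha-\beta}\to\g_\alpha$ is
bijective. Let $Y$ solve $[X,Y]=Z_0$. Then $Y\to0$ as $X\to\infty$, and
$$\exp(X)\exp(Y)\exp(-X)=\exp\big(Y+Z_0+\tfrac12[X,Z_0]\big).$$
For large $X$, the element $\exp Y$ fixes $w$, and $\exp(Y+Z_0)$ multiplies
$w$ by $\zeta$.

If $\beta=\gamma'$, then $[X,Z_0]=0$. Hence
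$f_{w,w}(\exp X)=\zeta f_{w,w}(\exp X)$, and this coefficient vanishes for
$X$ outside a fixed ball. Averaging gives $\|e'w\|^2=O(T^{-1})$.

If $\beta=\gamma$ and $\|X\|\leq cT$, then $[X,Z_0]\in\g_{\gamma'}$, and
$\exp(\frac12[X,Z_0])$ fixes $w'=e'w$. Moreover $\g_{\gamma'}$ commutes with
$Y$ and $Z_0$. The same argument therefore shows that
$f_{w',w'}(\exp X)=0$ for all such $X$ outside a fixed ball. Thus
$\|ew'\|^2=O(T^{-9}\|w'\|^2)=O(T^{-10})$. So $f_{v,w}(a)=O(T^{-5})$, and
(E2) gives $\mu_2\geq5$.
\end{proof}

\section{Decay of nontrivial representations}\label{secupper}

Fix an exponent $(I,\mu)$ of $\pi$, with active set $S$. We call the lower
bounds in Proposition \ref{wall} the \emph{wall bounds}.

\begin{lemma}\label{max}
Let $\theta\in\fa^*$, and let $C$ be a connected component of
$\Delta\setminus\{\alpha_i\}$ disjoint from $S$. Suppose that
$\pr\theta\alpha\geq0$ for all $\alpha\in C$, and that $\mu_k\geq\theta_k$
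for some $\alpha_k\in C$. Then $\mu_i\geq\theta_i$.
\end{lemma}

\begin{proof}
We may assume $\alpha_i\notin I$. Each component of $I$ meets $S$, so $C$ is
disjoint from $I$ and orthogonal to it. Hence $\pr\mu\alpha\leq0$ for
$\alpha\in C$. Put $\delta=\sum_{\alpha_j\in C}(\mu_j-\theta_j)\alpha_j$.
Then
$$\pr\delta\alpha\leq-(\mu_i-\theta_i)\pr{\alpha_i}\alpha
\qquad(\alpha\in C).$$
If $\mu_i<\theta_i$, the right side is nonpositive for all $\alpha\in C$ and
negative for one of them. The inverse Cartan matrix of $C$ has positive
entries, so all coefficients of $\delta$ are negative. This contradicts
$\mu_k\geq\theta_k$.
\end{proof}

In particular:
\begin{itemize}
\item[$\Diamond$] If $\theta$ is dominant, and for all simple roots
$\alpha\neq\alpha_i$ the wall bound for $\mu_i$ is at least $\theta_i$, then
$\mu\geq\theta$.
\end{itemize}
Indeed, a wall bound applies to $\mu_i$ unless $S=\{\alpha_i\}$. In that
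case wall bounds apply to all the other coordinates, and Lemma \ref{max}
gives $\mu_i\geq\theta_i$.

We now show that $\mu\geq\Theta$ for the groups in the table, postponing
split $F_4$ over $\F\neq\mathbb C$ to Section \ref{secfinal}. By (E1), this
is the decay asserted in Theorem \ref{main}. Along the way we find spherical
rates $\theta_M$ for the groups $\tilde M$.

\medskip\noindent$\bullet$ \emph{Split $A_5$.} The value
$\varphi_{\alpha_j}(\omega_i^\vee)$ is $i/2$ for $j>i$ and $(6-i)/2$ for
$j<i$. By $\Diamond$, $\mu\geq\omega_3$. This rate is spherical.

\medskip\noindent$\bullet$ \emph{Split $D_6,E_6,E_7,E_8$.} Relabel $D_6$ so
that, as in type $E$, the branch node is $\alpha_4$ and $\alpha_2$ is an end
node adjacent to it. Two roots in one component of
$\Delta\setminus\{\alpha_i\}$ are conjugate under the stabilizer of
$\omega_i^\vee$. They therefore give the same wall bound for $\mu_i$.

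\begin{lemma}\label{branch}
Let $\theta$ be dominant. Suppose that the wall bound of $\alpha_4$ for
$\mu_i$ is at least $\theta_i$ for every $i\neq4$, and that the wall bound
of $\alpha_2$ for $\mu_4$ is at least $\theta_4$. Then $\mu\geq\theta$.
\end{lemma}

\begin{proof}
For $i\neq4$ let $C_i$ be the component of $\Delta\setminus\{\alpha_i\}$
containing $\alpha_4$. If $S$ meets $C_i$, then $\mu_i\geq\theta_i$.
Otherwise $S$ lies in the arm of the diagram that contains $\alpha_i$. Take
$\alpha_k$ in another arm. Then $S$ meets $C_k$, so $\mu_k\geq\theta_k$, and
Lemma \ref{max} with $C=C_i$ gives $\mu_i\geq\theta_i$. For $i=4$, use the
wall bound if $\alpha_2\in S$, and Lemma \ref{max} with $C=\{\alpha_2\}$ if
not.
\end{proof}

On the dominant part of $\ker\alpha_j$, the function $\varphi_{\alpha_j}$
equals the linear form
$$\phi_j=\frac14\sum_{\gamma>0,\ \gamma\neq\alpha_j}
\pr\gamma{\alpha_j}^2\,\gamma.$$
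This form is fixed by the reflections in $\alpha_j$ and in the simple roots
not adjacent to $\alpha_j$. Hence $\phi_j=\sum_kc_{jk}\omega_k$, where
$\alpha_k$ runs over the neighbors of $\alpha_j$.

Let $\alpha_k,\alpha_l$ be two such neighbors, and put
$\beta=\alpha_k+\alpha_j+\alpha_l$. The reflection in $\beta$ fixes
$\alpha_j$ and permutes the positive roots outside the subsystem $A_3$
spanned by these three roots. Summing over that subsystem gives
$c_{jk}+c_{jl}=\pr{\phi_j}\beta=1$. At the branch node all three
coefficients are therefore $\frac12$. Also, $\phi_2$ is a multiple of
$\omega_4$, and it agrees with $\phi_4$ at $\omega_i^\vee$ for $i\neq2,4$.
Thus
\begin{equation}\label{phis}
\phi_4=\omega_4-\tfrac12\alpha_4,\qquad\phi_2=\omega_4.
\end{equation}
Lemma \ref{branch} gives $\mu\geq\omega_4$. This rate is spherical.

\medskip\noindent$\bullet$ \emph{Relative type $F_4$.} Use coordinates
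$x_0,\dots,x_3$ on $\fa$. The long roots are $\pm2x_j$ and
$\pm x_0\pm x_1\pm x_2\pm x_3$, with multiplicity $1$. The short roots are
$\pm x_j\pm x_k$, with multiplicity $r=1,2,4,8$ in absolute type
$F_4,E_6,E_7,E_8$. The simple roots are
$$x_0-x_1-x_2-x_3,\qquad2x_3,\qquad x_2-x_3,\qquad x_1-x_2.$$
For fixed $i$, the value $\varphi_\alpha(\omega_i^\vee)$ depends only on the
length of the root $\alpha$ orthogonal to $\omega_i^\vee$.

For $\alpha=2x_3$, the roots in $\g(1)$ are $x_3\pm x_j$ $(j\leq2)$ and
$x_3\pm x_0\pm x_1\pm x_2$. The four fundamental coweights have the
following conjugates in $\ker\alpha$:
$$(1,0,0,0),\quad(1,1,1,0),\quad(2,1,1,0),\quad(1,1,0,0).$$
For $\alpha=x_2-x_3$, the roots in $\g(1)$ are $x_2\pm x_j$ and
$-x_3\pm x_j$ $(j\leq1)$. Those in $\g(2)$ are $\alpha$, $2x_2$, $-2x_3$ and
$\alpha\pm x_0\pm x_1$. The conjugates in $\ker\alpha$ are
$$(1,0,0,0),\quad(\tfrac32,\tfrac12,\tfrac12,\tfrac12),\quad(2,0,1,1),
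\quad(1,1,0,0).$$
Formula (\ref{phi}) now gives the values
\begin{equation}\label{F4}
\begin{array}{l|cccc}
&\omega_1^\vee&\omega_2^\vee&\omega_3^\vee&\omega_4^\vee\\ \hline
\alpha\text{ long}&r/2+2&3r/2+3&2r+4&r+2\\
\alpha\text{ short}&r+2&2r+4&3r+6&2r+2
\end{array}
\end{equation}
Let $\theta$ be the first row. It is smaller than the second, so
$\mu_i\geq\theta_i$ unless $S=\{\alpha_i\}$. Suppose $S=\{\alpha_i\}$. We
have $\theta=(1-\frac r2)\omega_1+\frac r2\omega_2$, so for $i\leq3$ Lemma
\ref{max} applies to the component containing $\alpha_4$. For $i=4$, the
inequality $\pr\mu{\alpha_4}>0$ gives $\mu_4>\mu_3/2\geq r+2$. Hence
$\mu\geq\theta$ in all cases. This $\theta$ is $\Theta$, except in the
postponed case.

\medskip\noindent$\bullet$ \emph{Relative types $C_3$ and $C_2$.} In type
$C_3$ the roots are $\pm2x_j$, with multiplicity $1$, and $\pm x_j\pm x_k$,
with multiplicity $r$, where $1\leq j,k\leq3$. We find
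\begin{gather*}
\varphi_{\alpha_3}(1,0,0)=r/2,\qquad
\varphi_{\alpha_3}(1,1,0)=\varphi_{\alpha_2}(1,0,0)=r,\\
\varphi_{\alpha_1}(1,1,0)=\varphi_{\alpha_1}(1,1,1)
=\varphi_{\alpha_2}(1,1,1)=r+2.
\end{gather*}
By $\Diamond$, $\mu\geq\frac r2(x_1+x_2)+\min(\frac r2,2)x_3$. For $r=8$
this is the rate $(4,8,5)$ of $E_{7(-25)}$. Since
$\rho=(2r+1)x_1+(r+1)x_2+x_3$, the smaller rate $\frac r2(x_1+x_2)$ is
spherical.

For ${\rm Spin}(10,2)$, of type $C_2$ with $r=8$, we have
$\varphi_{\alpha_2}(1,0)=4$ and $\varphi_{\alpha_1}(1,1)=2$. So
$\mu\geq2x_1$. This rate is spherical, since $\rho=9x_1+x_2$.

\medskip\noindent$\bullet$ \emph{The exceptional groups of rank two.} In
each case $\Theta$ is dominant, and $\Diamond$ applies with the following
wall bounds.

For $E_{6(-14)}$, the roots $x_1\pm x_2$, $x_j$, $2x_j$ have multiplicities
$6,8,1$. The wall bounds for $\mu_1$ and $\mu_2$ are $3$ and $6$.

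For $E_{6(-26)}$, all multiplicities are $8$, and both wall bounds are $4$.

For ${}^1E_{6,2}^{16}$, the short and long roots have multiplicities $9$ and
$1$. The wall bound for $\mu_1$ is $\varphi_{\alpha_2}(\omega_1^\vee)=6$,
and the one for $\mu_2$ is $5$.

\section{Decay of minimal and other extremal representations}
\label{seclower}

\begin{lemma}\label{lower}
Let $\pi$ be minimal, let $\alpha$ be a long simple root, and let
$\alpha_i\neq\alpha$. There are a smooth vector $v$, an element $a\in A$
with $H(a)$ a positive multiple of $\omega_i^\vee$, and $c>0$, such that
$$f_{v,v}(a^n)\geq c\,e^{-n\varphi_\alpha(H(a))}\qquad(n\geq0).$$
Hence any rate $\theta$ at which $\pi$ decays satisfies
$\theta_i\leq\varphi_\alpha(\omega_i^\vee)$.
\end{lemma}

\begin{proof}
The positive root spaces in $\g(1)$ span an $A$-stable Lagrangian subspace
$\mathcal X$, and the negative ones span a complementary one. Realize all
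$\tau_\xi$ on $L^2(\mathcal X)$. Choose $a$ in the required direction to be
an eighth power in $A\cap M$. The Weil indices are then trivial, and
$\tau_\xi(a)$ is the unitary dilation induced by the action of $a$ on
$\mathcal X$. Let $u$ be a Gaussian or the characteristic function of a
lattice. Then
$$(\tau_\xi(a^n)u,u)\geq c\,|\det(a|_{\mathcal X})|^{-n/2}
=c\,e^{-n\varphi_\alpha(H(a))}.$$

Let $\kappa\in C_c^\infty(\g_\alpha^*\setminus\{0\})$, and let $u'$ be a
Schwartz function on $\mathcal X$. By Fourier inversion on the Heisenberg
group, there is a Schwartz function $f$ on $U$ with
$\tau_\xi(f)=\kappa(\xi)(\,\cdot\,,u')u$. If $v_0$ is $G$-smooth, so is
$v=\pi(f)v_0$, and $v\neq0$ for suitable $\kappa,u',v_0$. In (\ref{mackey})
this vector has the form $\xi\mapsto u\otimes y_\xi$. As $\nu_\xi$ is
trivial, the lower bound follows. The last assertion follows from (E1).
\end{proof}

We now show that no coordinate of $\Theta$ can be increased, and likewise
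for $\Theta'$ when $G$ is split.

\medskip\noindent$\bullet$ \emph{Groups with a minimal representation.}
Lemma \ref{lower}, with (\ref{phis}) and (\ref{F4}), covers every coordinate
of $\Theta$ in relative types $E_6,E_7,E_8$ and $F_4$. It also covers the
first two coordinates for $E_{7(-25)}$.

For the third coordinate, consider the spherical degenerate principal series
of $E_{7(-25)}$ on the Shilov boundary. Its parameter is
$(s+8)x_1+sx_2+(s-8)x_3$, and it is unitarizable for $|s|<1$ \cite{Sa}.
Letting $s\to1$, we see that $\Xi_\lambda$ is positive definite for
$\lambda=9x_1+7x_2+x_3$. Since $\rho-\lambda=(8,10,5)$, the lower bound in
(\ref{sph}) shows that the value $5$ cannot be increased.

\medskip\noindent$\bullet$ \emph{The rate $\Theta'$ for split groups.} The
element $2(\rho-\Theta')$ is the neutral element of a nilpotent orbit in the
dual Lie algebra. For $G$ of type $F_4,E_6,E_7,E_8$, this orbit is
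$F_4(a_1)$, $D_5$, $E_7(a_2)$, $E_8(a_2)$ respectively. A spherical
representation whose parameter is half of the neutral element of an even
orbit is unitary. This is due to Barbasch and Moy \cite{BM} for $p$-adic
$\F$. For archimedean $\F$ it is a case of the unitarity of unipotent Arthur
packets; see \cite{AIMV} and the work cited there.

By (\ref{sph}), the largest rate of decay of this representation is
$\Theta'$. It is not minimal, by Lemma \ref{lower}. This also settles the
optimality of $\Theta=\Theta'$ for split $F_4$ over $\F\neq\mathbb C$.

\medskip\noindent$\bullet$ $E_{6(-14)}$. The scalar highest weight module at
the first nonzero Wallach point, which is $3$, is unitary \cite{FK}. The
coefficient of its lowest $K$-type has modulus
$(\cosh x_1\cosh x_2)^{-3}$ on $A$. This matches $\Theta=3x_1+3x_2$.

\medskip\noindent$\bullet$ $E_{6(-26)}$. Induce the trivial character
unitarily from a maximal parabolic subgroup. The spherical constituent has a
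parameter conjugate to $4\alpha_1$, hence to
$4(\alpha_1+\alpha_2)=\rho-\Theta$. Now use (\ref{sph}).

\medskip\noindent$\bullet$ ${}^1E_{6,2}^{16}$. The Iwahori--Hecke algebra
has generators $T_s$ with parameters $q_s$. Send $T_s$ to $q_s$ if the
linear part of $s$ is the reflection in a short root, and to $-1$ otherwise.
This defines a one-dimensional unitary module. By the transfer of unitarity
from the Hecke algebra \cite{BC}, the corresponding irreducible
representation of $G$ is unitary.

At $a\in A^+$, its normalized Iwahori-bi-invariant coefficient has modulus
$\prod q_s^{-1}$. The product is over the affine walls, in long root
directions, that are crossed by the translation $a$. It equals
$$\prod_{\gamma>0\text{ long}}|\gamma(a)|^{-1}
=e^{-(6\alpha_1+4\alpha_2)(H(a))}=e^{-\Theta(H(a))}.$$

\section{Minimal decay and isolatedness}\label{secfinal}

\begin{proposition}\label{second}
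Let $G$ be in the table, with $\ell\geq3$. If an irreducible unitary
representation $\pi$ is neither trivial nor minimal, then each of its
exponents satisfies $\mu\geq\Theta'$.
\end{proposition}

\begin{proof}
For long roots we now use the wall bounds of Proposition \ref{wall}b, with
the spherical rates $\theta_M$ found in Section \ref{secupper}.

\medskip\noindent$\bullet$ \emph{Split $E_6,E_7,E_8$.} Here $\theta_M$ is
the fundamental weight of $M$ at the middle node of $A_5$, or at the branch
node of $D_6$ or $E_7$. Extend it to $\fa$ by zero on $\alpha^\vee$. In the
following lists, omit the $\alpha_j$ with $j>\ell$.

For $\alpha=\alpha_4$, the simple roots of $M$ form the chain
$$\alpha_2+\alpha_3+\alpha_4,\quad\alpha_1,\quad
\alpha_3+\alpha_4+\alpha_5,\quad\alpha_6,\quad\alpha_2+\alpha_4+\alpha_5,$$
with the arm $\alpha_7,\alpha_8$ attached at $\alpha_6$. For
$\alpha=\alpha_2$, they form the chain
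$$\alpha_3,\quad\alpha_1,\quad\alpha_2+\alpha_3+2\alpha_4+\alpha_5,\quad
\alpha_6,\quad\alpha_5,$$
with the same arm attached at $\alpha_6$.

For $E_7$ and $E_8$ it follows that $\theta_M=\omega_6$ in both cases. By
(\ref{phis}), both wall bounds are given by $\omega_4+\omega_6$.

For $E_6$ and $\alpha=\alpha_4$ we get
$\theta_M=\frac12(\omega_3+\omega_5-\omega_2)$, so
$\phi_4+\theta_M=\omega_3+\omega_5$. For $\alpha=\alpha_2$ we get
$\theta_M=\frac12\omega_4$, so the wall bound for $\mu_4$ is $9$, while
$\Theta'_4=8$. In all three types Lemma \ref{branch} gives
$\mu\geq\Theta'$.

\medskip\noindent$\bullet$ \emph{Relative type $F_4$.} We have
$$\Theta'=(r+2,\ 2r+4,\ \min(3r+6,4r+4),\ 2r+2).$$
This is $\omega_2$ for $r=1$ and $2\omega_3+(r-2)\omega_4$ for $r\geq2$, so
it is dominant. The rate $\theta_M$ adds $r/2$ to the first entry of the
long row of (\ref{F4}), and $r$ to the last. So for $i=1,4$ every wall bound
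for $\mu_i$ equals $\Theta'_i$. It follows that $\mu_i\geq\Theta'_i$ for
these $i$, unless $S=\{\alpha_i\}$. In that case the inequality holds at the
other end of the diagram, and Lemma \ref{max} gives it at $i$ as well.

For $i=2,3$, the component $C$ of $\Delta\setminus\{\alpha_i\}$ containing
$\alpha_4$ consists of short roots. If $C$ meets $S$, use the short row of
(\ref{F4}). Otherwise use Lemma \ref{max} with $k=4$.

\medskip\noindent$\bullet$ $E_{7(-25)}$. The rate $\theta_M=2x_1$ raises the
wall bounds of $\alpha_3$ for $\mu_1$ and $\mu_2$ to $6$ and $10$. Now
$\Diamond$ applies to the dominant form $\Theta'=6x_1+4x_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Split $F_4$ over $\F\neq\mathbb C$ has no minimal representation, so
Proposition \ref{second} supplies the case postponed in Section
\ref{secupper}. Thus the rate $\Theta$ holds for every group in the table,
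and it is optimal by Section \ref{seclower}. By (E1),
$$p(G)=\max_i\frac{2\rho_i}{\Theta_i}.$$
For the split groups of type $E$ the data are
$$\begin{array}{lll}
&2\rho&\Theta\\
E_6&(16,22,30,42,30,16)&(2,3,4,6,4,2)\\
E_7&(34,49,66,96,75,52,27)&(4,6,8,12,9,6,3)\\
E_8&(92,136,182,270,220,168,114,58)&(10,15,20,30,24,18,12,6).
\end{array}$$
In relative type $F_4$, $2\rho=(6r+10,12r+18,18r+24,10r+12)$. For the last
four groups in the table, $2\rho$ is $(34,52,27)$, $(22,32)$, $(16,16)$ and
$(42,22)$. These give the stated values of $p(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The rate $\Theta'$ follows from Proposition \ref{second} and (E1). Its
optimality for split groups was shown in Section \ref{seclower}. The stated
values of $p$ are $\max_i2\rho_i/\Theta'_i$. For split $E_6,E_7,E_8$ the
coordinates of $\Theta'$ needed for this are $(3,4,6,8,6,3)$,
$(6,9,12,18,14,10,5)$ and $(16,24,32,48,39,30,20,10)$.

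The rate $\Theta'$ is spherical. For split groups this is immediate. In
relative type $F_4$ with $r\geq2$ we have
$\rho-\Theta'=\omega_1+\omega_2+(r-2)\omega_3+2\omega_4$, and for
$E_{7(-25)}$ we have $\rho-\Theta'=11x_1+5x_2+x_3$.

Let $\mathcal N$ be the set of irreducible unitary representations that are
neither trivial nor minimal. By Lemma \ref{chh}, for $h_1,h_2\in C_c(G)$
there is $C$ such that
$$\|\pi(h_1)\pi(g)\pi(h_2)\|\leq C\,\Xi_{\rho-\Theta'}(g)
\qquad(g\in G,\ \pi\in\mathcal N).$$
The function $\pi\mapsto\|\pi(h)\|$ is lower semicontinuous in the Fell
topology, so this inequality holds on the closure of $\mathcal N$. By
admissibility, each $K$-finite vector $v$ satisfies $v=\pi(h)v$ for some
$h\in C_c(G)$. Hence every representation in the closure of $\mathcal N$
decays at rate $\Theta'$.

A minimal representation does not decay at this rate. Indeed, take $i$ so
that $\omega_i^\vee$ is the coroot of the highest root. Lemma \ref{lower}
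bounds the $i$-th coordinate of any of its rates by $\Theta_i$, and
$\Theta_i<\Theta'_i$. So no minimal representation lies in the closure of
$\mathcal N$. The complement of $\mathcal N$ is finite by Proposition
\ref{pure}, and points of the unitary dual are closed because $G$ is CCR.
Therefore every minimal representation is isolated.
\end{proof}

\end{document}
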